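\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}

\title{Density of shapes of periodic tori from a single cubic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact orbit of the positive diagonal group on $\SL(3,\R)/\SL(3,\Z)$ has a plane lattice of periods, whose homothety class is called its shape. Dang, Gargava and Li proved that these shapes are dense in $\SL(2,\R)/\SL(2,\Z)$.

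We give a short proof that needs nothing beyond Dirichlet's unit theorem. It shows more: the orders of $2$-power index in any one cyclic cubic field already give a dense set of shapes.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives an elementary proof that the shapes of periodic tori in $X=\SL(3,\R)/\SL(3,\Z)$ are dense.

Let $A\simeq\R^2$ be the group of positive diagonal matrices in $\SL(3,\R)$. Its compact orbits in $X$ are the \emph{periodic tori}. The stabilizer of a point on such an orbit is a lattice in $\R^2$. Up to scaling, this lattice is a point of $\SL(2,\R)/\SL(2,\Z)$, the \emph{shape} of the torus (see Definition~\ref{de:shape}).

\textbf{Where does the question come from?}
Period lattices are logarithmic images of groups of units in totally real cubic orders. Margulis and Gromov asked how such unit lattices are distributed (see \cite{Rez}), and David--Shapira \cite[Conjecture 1.1]{DS} conjectured that their shapes are dense in the modular surface.

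\textbf{Weyl chambers and signs:}
Let $M$ be the group of diagonal matrices in $\SL(3,\R)$ with entries $\pm1$. The group $A$ also acts on the space of Weyl chambers $M\backslash X$, where periodic tori and shapes are defined in the same way. Periods in $M\backslash X$ come from all the units of an order, and periods in $X$ from the totally positive ones.

\textbf{Main result:}
We reprove the following theorem, which settled the conjecture.

\begin{theorem}[Dang--Gargava--Li {\cite[Theorems 1.1 and 1.2]{DGL25}}]\label{th:main}
The periodic tori of $M\backslash X$ have a dense set of shapes in $\SL(2,\R)/\SL(2,\Z)$. So do the periodic tori of $X$.
\end{theorem}

Before \cite{DGL25}, the closure of the set of shapes in the modular surface was known to contain an arc, by Cusick \cite{Cus91}, and countably many further curves, by David--Shapira \cite{DS}. Corso--Rodriguez Hertz \cite{CRH} showed independently that it is not compact. In all four papers the cubic field varies in a family. Here it stays fixed, and both parts of Theorem~\ref{th:main} follow from a more precise statement.

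\begin{theorem}\label{th:field}
Let $K$ be a cyclic cubic field, for example $\Q(\cos\frac{2\pi}{7})$. There is $h\in\SL(2,\R)$ with the following property. For every $g\in\SL(2,\Z[\frac12])$, there is an order $\calO\subseteq\calO_K$ of $2$-power index whose unit lattice has shape $hg\,\SL(2,\Z)$, and each of whose units is totally positive up to sign.
\end{theorem}

\begin{rem}
The proof in \cite{DGL25} determines the units of $\Z[T]/\langle T(T-a_1)(T-a_2)-1\rangle$ by root estimates and Cusick's regulator bound \cite{Cus84}. It then computes the units of suborders from congruences at the primes $2$, $3$ and $5$. Density comes from irrational rotations, the equidistribution of expanding horocycle segments, and a limit along the family of fields. The proof below uses none of these steps. No unit has to be computed, and the only approximation is that of real numbers by dyadic rationals.
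\end{rem}

\textbf{Sketch of the proof:}
Let $\Lambda_k$ be the unit lattice of the order $\calO_k=\Z+2^k\calO_K$. Squaring a unit of $\calO_k$ gives a unit of $\calO_{k+1}$, and the Galois group, which acts by a rotation of order three, forbids $[\Lambda_k:\Lambda_{k+1}]=2$. This leads to $\Lambda_{k+1}=2\Lambda_k$ for large $k$ (Proposition~\ref{pr:chain}).

The ideal $2^k\calO_K$ has square zero modulo $2^{2k}\calO_K$, so multiplication becomes addition between the levels $k$ and $2k$. As a result, \emph{every} lattice between $\Lambda_{2k}=2^k\Lambda_k$ and $\Lambda_k$ is the unit lattice of an order (Proposition~\ref{pr:between}). As $k$ grows, the shapes of these lattices cover an orbit of $\SL(2,\Z[\frac12])$, a dense subgroup of $\SL(2,\R)$.

\subsection{Remarks on related work}
\begin{enumerate}
\item The idea of producing new shapes from suborders is taken from \cite{DGL25}, which uses the orders $\Z+m\calO$. With $\calO=\calO_K$ and $K$ cyclic cubic, these orders give only hexagonal lattices. The new step here is to use all the orders between two of them. This is why one field and one prime suffice.

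\item The individual tools are classical. Lemma~\ref{le:square} is the usual ``lifting the exponent'', of which a version appears in \cite[\S4]{DGL25}. Proposition~\ref{pr:chain} is an elementary form of Leopoldt's conjecture at $2$ for cyclic cubic fields, a case that Ax \cite{Ax} also settled by Galois symmetry. Proposition~\ref{pr:between} is a variant of the isomorphism $(1+I)/(1+I^2)\simeq I/I^2$. The fact that all additive groups between $\Z+m^2\calO_K$ and $\Z+m\calO_K$ are rings was used by Brakenhoff \cite{Bra} to count orders.

\item Dang, Gargava and Li have recently announced density in every rank at least three \cite{DGL26}. We have seen only the abstract of that paper, which refers to \cite{DGL25} for the cubic case, so we cannot compare methods. In \S\ref{ss:higher}, which is not needed for the theorems above, we show that our argument and a theorem of Brumer give density in every rank, again within a single field.
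\end{enumerate}

\section{Background}\label{se:background}

\subsection{Orders and their unit lattices}
Let $K$ be a totally real cubic field, with ring of integers $\calO_K$ and real embeddings $\sigma=(\sigma_1,\sigma_2,\sigma_3)$. An \emph{order} is a subring of finite index in $\calO_K$. We view
\[
\fa=\{(t_1,t_2,t_3)\in\R^3 : t_1+t_2+t_3=0\}
\]
as the Lie algebra of $A$, and fix a linear identification $\fa\simeq\R^2$. The homomorphism
\[
\psi:\calO_K^\times\to\fa,\qquad \psi(u)=(\log|\sigma_i(u)|)_{i},
\]
has kernel $\{\pm1\}$. By Dirichlet's unit theorem, $\Lambda(\calO)=\psi(\calO^\times)$ is a lattice in $\fa$ for every order $\calO$. We call it the \emph{unit lattice} of $\calO$.

The minimal polynomial of a unit $u\in\calO_K^\times$ has constant term $\pm1$, so $u^{-1}\in\Z[u]$. Since every order contains $-1$, we get for $u\in\calO_K^\times$ that
\begin{equation}\label{eq:member}
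u\in\calO\iff u\in\calO^\times\iff\psi(u)\in\Lambda(\calO).
\end{equation}

\begin{defin}\label{de:shape}
Write a lattice $\Lambda\subset\fa$ as $c\,h\Z^2$, with $c>0$ and $h\in\SL(2,\R)$. Its \emph{shape} is the coset $h\,\SL(2,\Z)$. The \emph{periods} of an orbit $Ax$ in $X$ or $M\backslash X$ are the $v\in\fa$ with $\exp(v)x=x$. The orbit is a periodic torus when its periods form a lattice, and its shape is then the shape of that lattice.
\end{defin}

\subsection{From units to periods}
We regard $X$ as the space of lattices of covolume one in $\R^3$. For an order $\calO$, let $x_\calO\in X$ be the lattice $\sigma(\calO)$ rescaled to covolume one. We need only the easy half of the classical dictionary between orders and tori (see \cite{ELMV}).

\begin{lem}\label{le:periods}
Suppose that for each $u\in\calO^\times$, one of $\pm u$ is totally positive. Then the $A$-orbits of $x_\calO\in X$ and of $Mx_\calO\in M\backslash X$ are periodic tori, both with period lattice $\Lambda(\calO)$.
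\end{lem}

\begin{proof}
Each $v\in\Lambda(\calO)$ equals $\psi(u)$ for a totally positive $u\in\calO^\times$. Then $\exp(v)\sigma(\calO)=\sigma(u\calO)=\sigma(\calO)$, so $v$ is a period of both orbits.

Conversely, let $v$ be a period of either orbit. Then $d\,\sigma(\calO)=\sigma(\calO)$ for some diagonal matrix $d\in M\exp(v)$. Applying $d$ to $\sigma(1)=(1,1,1)$ shows that $d=\diag(\sigma(u))$ with $u\in\calO$. Hence $u\calO=\calO$, so $u\in\calO^\times$ and $v=\psi(u)$.
\end{proof}

\section{Unit lattices for a chain of orders}

For $k\geq0$, put
\[
\calO_k=\Z+2^k\calO_K,\qquad \Lambda_k=\Lambda(\calO_k).
\]
The additive group $\calO_K/\Z$ is free abelian, because $\Q\cap\calO_K=\Z$. An element $y\in\calO_K$ lies in $\calO_k$ exactly when its class $\overline y\in\calO_K/\Z$ is divisible by $2^k$. In particular $\bigcap_k\calO_k=\Z$, so $\bigcap_k\Lambda_k=\{0\}$ by \eqref{eq:member}.

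\begin{lem}\label{le:square}
Let $k\geq2$ and $v\in\Lambda_k$. Then $2v\in\Lambda_{k+1}$. If $v\notin\Lambda_{k+1}$, then $2v\notin\Lambda_{k+2}$.
\end{lem}

\begin{proof}
Write $v=\psi(u)$ with $u=a+2^kx$, where $a\in\Z$ and $x\in\calO_K$. As $u$ is a unit, $a$ is odd. In $\calO_K/\Z$ we have
\[
\overline u=2^k\,\overline x,\qquad
\overline{u^2}=2^{k+1}\big(a\,\overline x+2^{k-1}\,\overline{x^2}\big).
\]
Thus $u^2\in\calO_{k+1}$. If $u\notin\calO_{k+1}$, then $\overline x$ is not divisible by $2$. Neither is the bracket, so $u^2\notin\calO_{k+2}$. Now apply \eqref{eq:member}.
\end{proof}

\begin{prop}\label{pr:chain}
If $K$ is a cyclic cubic field, there is $k_0\geq 2$ such that $\Lambda_{k+1}=2\Lambda_k$ for all $k\geq k_0$.
\end{prop}

\begin{proof}
Since $\bigcap_k\Lambda_k=\{0\}$, there is $k_0\geq2$ with $\Lambda_{k_0+1}\neq\Lambda_{k_0}$. By Lemma~\ref{le:square} and induction,
\[
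2\Lambda_k\subseteq\Lambda_{k+1}\subsetneq\Lambda_k\qquad\text{for all }k\geq k_0.
\]
As $[\Lambda_k:2\Lambda_k]=4$, it remains to exclude $[\Lambda_k:\Lambda_{k+1}]=2$.

A generator $\tau$ of $\mathrm{Gal}(K/\Q)$ permutes the three embeddings cyclically. So $\psi\circ\tau=\rho\circ\psi$ for a cyclic permutation $\rho$ of the coordinates, and $1+\rho+\rho^2=0$ on $\fa$. Since $\tau$ preserves every $\calO_k$, the map $\rho$ induces an automorphism of $\Lambda_k/\Lambda_{k+1}$. If this group had order $2$, then $\rho$ would act on it as the identity. So would $1+\rho+\rho^2$, a contradiction.
\end{proof}

\begin{example}
For $\theta=2\cos\frac{2\pi}7$ and $K=\Q(\theta)$, we have $\calO_K=\Z[\theta]$ and $\theta^3+\theta^2-2\theta-1=0$. The element $1+2\theta$ has norm $-1$, and its square $1+4\theta+4\theta^2$ lies in $\calO_2\setminus\calO_3$. So one can take $k_0=2$.
\end{example}

\section{Units of suborders and a logarithmic derivative}

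\begin{prop}\label{pr:between}
Let $k\geq1$, and let $L$ be a lattice with $\Lambda_{2k}\subseteq L\subseteq\Lambda_k$. Then $L=\Lambda(\calO)$ for some order $\calO$ with $\calO_{2k}\subseteq\calO\subseteq\calO_k$.
\end{prop}

\begin{proof}
Put $q=2^k$. The additive group $\calO_k/\calO_{2k}$ is killed by $q$, so it is a $\Z/q\Z$-module. Consider the two quotient maps
\[
D:\calO_k\to\calO_k/\calO_{2k},\qquad
\varepsilon:\calO_k\to\calO_k/q\calO_K=\Z/q\Z.
\]
The first is additive and the second is a ring homomorphism. Given $x,y\in\calO_k$, choose $a,b\in\Z$ with $x-a,\ y-b\in q\calO_K$. Then
\[
xy-ay-bx=-ab+(x-a)(y-b)\in\Z+q^2\calO_K=\calO_{2k}.
\]
This is the Leibniz rule
\begin{equation}\label{eq:leibniz}
D(xy)=\varepsilon(x)D(y)+\varepsilon(y)D(x).
\end{equation}
It follows that the logarithmic derivative
\[
\lambda:\calO_k^\times\to\calO_k/\calO_{2k},\qquad\lambda(u)=\varepsilon(u)^{-1}D(u),
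\]
is a group homomorphism. By \eqref{eq:member}, its kernel is $\calO_{2k}^\times$.

Let $H=\{u\in\calO_k^\times:\psi(u)\in L\}$. By hypothesis, $\psi(H)=L$ and $H\supseteq\ker\lambda$. Define
\[
\calO=\{x\in\calO_k: D(x)\in\lambda(H)\}.
\]
This is an additive group containing $\calO_{2k}$, and it is closed under multiplication by \eqref{eq:leibniz}. So it is an order. For $u\in\calO_k^\times$, each of $D(u)$ and $\lambda(u)$ is an integer multiple of the other. Therefore
\[
u\in\calO\iff\lambda(u)\in\lambda(H)\iff u\in H.
\]
By \eqref{eq:member}, this says that $\calO^\times=H$, and so $\Lambda(\calO)=L$.
\end{proof}

\section{Density of shapes in a fixed field}

\subsection{Shapes of unit lattices}\label{ss:units}

\begin{proof}[Proof of Theorem~\ref{th:field}]
By Proposition~\ref{pr:chain}, there are $c>0$ and $h\in\SL(2,\R)$ such that
\[
\Lambda_k=2^kc\,h\Z^2\qquad\text{for all }k\geq k_0.
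\]
Let $g\in\SL(2,\Z[\frac12])$. Choose $j\geq k_0$ such that $2^jg$ and $2^jg^{-1}$ have integer entries, and put $k=2j$. Then
\[
2^k\Z^2\subseteq2^jg\Z^2\subseteq\Z^2.
\]
Applying $2^kc\,h$, we see that the lattice $L=2^{k+j}c\,hg\Z^2$ lies between $\Lambda_{2k}$ and $\Lambda_k$. Its shape is $hg\,\SL(2,\Z)$. By Proposition~\ref{pr:between}, $L=\Lambda(\calO)$ for an order $\calO\supseteq\calO_{2k}$, and such an order has $2$-power index in $\calO_K$.

Finally, $L\subseteq\Lambda_k=2\Lambda_{k-1}$. So every unit of $\calO$ is $\pm w^2$ for some $w\in\calO_K^\times$, and is totally positive up to sign.
\end{proof}

\subsection{Shapes of periodic tori}\label{ss:tori}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:field} and Lemma~\ref{le:periods}, each point $hg\,\SL(2,\Z)$ with $g\in\SL(2,\Z[\frac12])$ is the shape of a periodic torus in $M\backslash X$ and of a periodic torus in $X$. Since $\Z[\frac12]$ is dense in $\R$, the closure of $\SL(2,\Z[\frac12])$ is a subgroup of $\SL(2,\R)$ containing all the elementary unipotent matrices. These generate $\SL(2,\R)$, so the points $hg\,\SL(2,\Z)$ are dense.
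\end{proof}

\subsection{A complement in higher degree}\label{ss:higher}

Now let $K$ be totally real of degree $n\geq3$, and define $A$, $M$, $X$, $\fa$ and shapes as before, with $(n,n-1)$ in place of $(3,2)$. The degree played a role only in Proposition~\ref{pr:chain}. Its Galois argument can be replaced by Leopoldt's conjecture at the prime $2$, in the following standard form (see \cite{San}).
\begin{itemize}
\item[(L)] For every $r\geq1$ there is $s\geq2$ such that each unit of $\calO_K$ congruent to $1$ modulo $2^s\calO_K$ is the $2^r$-th power of a unit.
\end{itemize}
Brumer \cite{Bru}, building on \cite{Ax}, proved Leopoldt's conjecture at every prime for all abelian extensions of $\Q$. Real abelian fields exist in every degree, so the last assertion below is unconditional.

\begin{theorem}
If $K$ satisfies \textup{(L)}, then the unit lattices of the orders of $2$-power index in $\calO_K$ have dense shapes in $\SL(n-1,\R)/\SL(n-1,\Z)$. For every $n\geq3$, the periodic tori of $X=\SL(n,\R)/\SL(n,\Z)$ have dense shapes in this space, and so do those of $M\backslash X$.
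\end{theorem}

\begin{proof}
It suffices to show that $\Lambda_{k+1}=2\Lambda_k$ for large $k$, since \S\ref{ss:units} and \S\ref{ss:tori} then apply to matrices of size $n-1$ without other change.

Let $m=[\Lambda_0:\Lambda_2]$. Choose $r$ with $2^r\nmid2nm$, and take $s$ from (L). A unit $u\in\calO_s^\times$ is congruent to an integer $a$ modulo $2^s\calO_K$. Taking norms gives $a^n\equiv\pm1\pmod{2^s}$, so $u^{2n}\equiv1$ modulo $2^s\calO_K$. By (L), we get $2n\Lambda_s\subseteq2^r\Lambda_0$, and thus $2nm\Lambda_s\subseteq2^r\Lambda_2$. By the choice of $r$, every vector of $\Lambda_s$ has even coordinates in a basis of $\Lambda_2$. That is, $\Lambda_s\subseteq2\Lambda_2$.

Let $k\geq s$. Any vector of $\Lambda_{k+1}$ can now be written as $2v$ with $v\in\Lambda_2$. If $v\notin\Lambda_k$, then $v\in\Lambda_i\setminus\Lambda_{i+1}$ for some $2\leq i<k$. Lemma~\ref{le:square} gives $2v\notin\Lambda_{i+2}$, which is impossible because $\Lambda_{i+2}\supseteq\Lambda_{k+1}$. Hence $\Lambda_{k+1}\subseteq2\Lambda_k$. The reverse inclusion is the first part of Lemma~\ref{le:square}.
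\end{proof}

\end{document}
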